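\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cV}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\bW}{\overline W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Scal}{Scal}

\title{\bfseries A short proof of the classification of isolated singularities
for the Yamabe equation in dimensions at most 29}
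\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Jiang, Wang, Xiong and Zhang recently proved that, on any smooth
Riemannian background of dimension $n\le29$, a positive solution of the Yamabe
equation with a nonremovable isolated singularity is asymptotic to a Fowler
solution. We give a short proof, which is the same for all $3\le n\le29$. The
upper and the lower bound on the solution both follow from one proposition that
excludes bubbles, and this proposition is proved by compactness and spherical
averaging.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\ge3$ and a smooth Riemannian metric $g$ on the unit ball $B_1$ of
$\R^n$. With
\[
 p=\frac{n+2}{n-2},\qquad c(n)=\frac{n-2}{4(n-1)},\qquad
 L_g=\Delta_g-c(n)\Scal_g,
\]
the Yamabe equation on the punctured ball reads
\begin{equation}\label{eq:yamabe}
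 -L_gu=n(n-2)u^p,\quad u>0,\quad\text{in }B_1\setminus\{0\}.
\end{equation}
The models for its singularities are the \emph{Fowler solutions} \cite{F} of
the flat equation. These are the functions $u_F(r)=r^{-(n-2)/2}v_F(-\log r)$
whose profile $v_F$ is a positive periodic, possibly constant, solution of
\begin{equation}\label{eq:ode}
 v''-\frac{(n-2)^2}{4}v+n(n-2)v^p=0.
\end{equation}

For flat $g$, Caffarelli--Gidas--Spruck \cite{CGS} showed that a singular
solution of \eqref{eq:yamabe} is asymptotic to a Fowler solution, and
Korevaar--Mazzeo--Pacard--Schoen \cite{KMPS} found the next term of the
expansion. General metrics were treated by Marques \cite{Mar} for $n\le5$ and by
Xiong--Zhang \cite{XZ} for $n=6$. Han--Xiong--Zhang \cite{HXZ} reached $n\le24$
under a flatness assumption on $g$. The range $7\le n\le29$ was then settled,
with no such assumption, by Han--Jiang--Wang--Xiong--Zhang
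\cite[Theorem 1.1]{HJWXZ}, who also gave counterexamples for all $n\ge30$
\cite{HJWXZ2}. The purpose of this paper is to give a simpler proof of their
theorem. The lower dimensions are included at no extra cost.

\begin{theorem}\label{thm:main}
Suppose that $3\le n\le29$ and that $u$ is a solution of \eqref{eq:yamabe} with
no smooth positive extension to $B_1$. Let $x$ be any system of geodesic normal
coordinates of $g$ at the origin. Then there are a Fowler solution $u_F$, a
vector $a\in\R^n$ and a number $\beta>1$ such that, as $x\to0$,
\begin{equation}\label{eq:main}
 u(x)=u_F(|x|)+(a\cdot x)\bigl[|x|u_F'(|x|)+(n-2)u_F(|x|)\bigr]
 +O(|x|^\beta)u_F(|x|).
\end{equation}
In particular, $u(x)=u_F(|x|)(1+O(|x|))$.
\end{theorem}

The substance of the theorem lies in the next two bounds.

\begin{theorem}\label{thm:upper}
If $3\le n\le29$, every solution of \eqref{eq:yamabe} satisfies
$u(x)\le C|x|^{-(n-2)/2}$ near the origin.
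\end{theorem}

\begin{theorem}\label{thm:lower}
Under the hypotheses of Theorem~\ref{thm:main}, $u(x)\ge c|x|^{-(n-2)/2}$ near
the origin, for some $c>0$.
\end{theorem}

In \cite{HJWXZ} the two bounds have independent proofs. The upper bound uses a
bubble corrected to order $n-4$, an adjoint solution on an exterior domain, and
iterated Green representations. The lower bound uses a second family of
corrections, a second quadratic form, and a sharp comparison of Pohozaev
integrals on consecutive annuli. None of these constructions is needed here. We
compare the solution with the uncorrected bubble, and we deduce the lower bound
from the same proposition as the upper bound. The longer route of \cite{HJWXZ}
does give one further result, which we do not recover: for $n\ge30$, the upper
bound still implies the lower bound.

We keep the central idea of \cite{HJWXZ}. When the equation is tested against
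the dilation Jacobi field, the nonlinear remainder has a favorable sign far from
the bubble, and the positivity of $u$ produces a boundary term that dominates
all metric jets of high degree. The remaining jets enter through the quadratic
form of Khuri--Marques--Schoen \cite{KMS}. Its positivity in the range needed
here is due to \cite{KMS} for $n\le24$ and to \cite{HJWXZ} for $25\le n\le29$;
we derive it afresh by a calculation that can be checked by hand. The cutoff at
degree $\lfloor(n-2)/4\rfloor$ used below also appears in Liao's extension of
\cite{HJWXZ} to boundary singularities \cite{Liao}. Our stopping radius is a
version of the radius of influence of a bubble; see Druet \cite{Druet}. The
study of the spherical average near its minima follows Chen--Lin \cite{CL99} and
Marques \cite{Mar}. The passage from the two bounds to \eqref{eq:main} is known
\cite{KMPS,Mar,HLT}, and a proof is included only for completeness.

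\subsection*{Overview of the proofs}

\noindent\textbf{Notation.}
We set
\[
 \tau=\frac{n-2}{2},\qquad d=\Bigl\lfloor\frac{n-2}{4}\Bigr\rfloor,\qquad
 f(s)=n(n-2)s^p.
\]
For $y\in\R^n$ we write $r=|y|$, and $\overline w(r)$ is the Euclidean average
of a function $w$ over $\pa B_r$. Positive constants $c,C$ may depend on $g$ and
$u$, but never on the index of a sequence, and $A\asymp B$ means
$cB\le A\le CB$. The bubbles, the linearized potential and the dilation Jacobi
field are
\begin{gather*}
 U_{\lambda,b}(y)=\Bigl(\frac{\lambda}{\lambda^2+|y-b|^2}\Bigr)^{\tau},
 \qquad U=U_{1,0},\\
 V=f'(U)=\frac{n(n+2)}{(1+r^2)^2},\qquad
 Z=\tau U+y\cdot\nabla U=\tau\,\frac{1-r^2}{1+r^2}\,U.
\end{gather*}
Finally, $\cV_{\le m}$ is the space of symmetric matrix polynomials $H$ whose
terms have degrees between $2$ and $m$ and which satisfy $\tr H=0$ and
$H(y)y=0$. It is $\{0\}$ if $m<2$.

\subsection*{Part I: Overview of the upper bound}

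Suppose that a rescaling $v$ of $u$ converges to $U$, and put $w=v-U$. We work
inside the first sphere on which $\overline v=2U$. Let $M$ be the maximum of
$(1+r)^\tau\,\overline{|w|}$ there, plus the size of the metric jets of degree at
most $d$. After division by $M$, the metric perturbation converges to a
polynomial $H$, and $w$ converges to the corrector associated with $H$. A radial
barrier bounds $w$ from below. Testing with $Z-Z(s)$ on $B_s$ bounds
$\overline w(s)$ from above, and the quadratic form of $H$ appears in this bound.
Its positivity forces $H=0$, and then the two bounds contradict the definition
of $M$. No pointwise upper bound on $v$ is used far from the center, so other
bubbles need not be located.

\subsection*{Part II: Overview of the lower bound}

If the lower bound fails, $u$ is a chain of bubbles joined by thin necks. The
crudest Pohozaev estimate shows that the neck sizes decay faster than any
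geometric sequence. Hence infinitely many bubbles have an inner neck much thinner
than the outer one. We cut off the inner neck and fill the hole with a smooth
solution. The error is negligible compared with the effect of the outer neck, so
the argument of Part I applies.

\subsection*{Organization of the rest of the paper}

Section~\ref{sec:prelim} lists the classical facts that we use and defines the
quadratic form. Sections~\ref{sec:upper}, \ref{sec:lower} and \ref{sec:fowler}
prove Theorems~\ref{thm:upper}, \ref{thm:lower} and \ref{thm:main}, in that
order. Appendix~\ref{app} proves that the quadratic form is positive. It is the
only source of the restriction $n\le29$.

\section{Preliminaries}\label{sec:prelim}

From now on $x$ denotes fixed geodesic normal coordinates of $g$ at the origin.
Recall that $L_{\phi^{4/(n-2)}g}(u/\phi)=\phi^{-p}L_gu$ for $\phi>0$. Besides
standard elliptic theory, we use four classical facts.

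\medskip\noindent\emph{Classification} \cite{CGS}. A positive solution of
$-\Delta v=f(v)$ in $\R^n\setminus\{0\}$ is a bubble $U_{\lambda,b}$ or a Fowler
solution. The Fowler profiles are exactly the positive solutions of
\eqref{eq:ode} whose energy
\[
 \mathcal E(v,v')=\tfrac12(v')^2-\tfrac12\tau^2v^2+2\tau^2v^{p+1}
\]
is negative.

\medskip\noindent\emph{Nondegeneracy} (\cite[Lemma 2.4]{CL98}; see also
\cite{BE}). A solution of $\Delta\psi+V\psi=0$ in $\R^n$ that tends to zero at
infinity is a linear combination of $Z,\pa_1U,\dots,\pa_nU$. It therefore
vanishes if $\psi(0)=0$ and $\nabla\psi(0)=0$.

\medskip\noindent\emph{Conformal normal coordinates}
\cite[Theorem 5.1 and its proof]{LP}. For each $\xi$ near the origin there is
$\phi_\xi>0$, with $\phi_\xi(\xi)=1$ and $d\phi_\xi(\xi)=0$, such that
$\hat g=\phi_\xi^{4/(n-2)}g$ satisfies $\det\hat g=1+O(|z|^{4n+1})$ in its own
normal coordinates $z$ at $\xi$. The factor is built in finitely many steps from
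a finite jet of $g$ at $\xi$, so the size of the chart and all derivative bounds
are uniform in $\xi$. By the Gauss lemma and the determinant condition, the
Taylor polynomial of degree $4n$ of $\log\hat g$ lies in $\cV_{\le4n}$.

\medskip\noindent\emph{Scalar curvature} \cite[Proposition 26]{Bre}. Write
$(\diver h)_i=\pa_jh_{ij}$, $\diver^2h=\pa_i\pa_jh_{ij}$ and
\[
 Q(h)=\tfrac12|\diver h|^2-\tfrac14|Dh|^2.
\]
If $h$ is symmetric, $\tr h=0$ and $|h|\le1$, then
\begin{equation}\label{eq:scal}
 \Scal_{\exp h}=\diver^2h-\diver(h\diver h)+Q(h)
 +O\bigl(|h|^2|D^2h|+|h||Dh|^2\bigr).
\end{equation}
If also $h(y)y=0$, the vector fields $\diver h$ and $h\diver h$ are tangent to
the spheres $\pa B_r$. The first two terms on the right of \eqref{eq:scal} then
have zero spherical averages.

\begin{lemma}\label{lem:extension}
Near the origin, a solution of \eqref{eq:yamabe} satisfies $u\ge c>0$,
$u\in W^{1,1}$, $f(u)\in L^1$, and $-L_gu=f(u)+a_0\delta_0$ in the sense of
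distributions, with $a_0\ge0$.
\end{lemma}

\begin{proof}
On a small ball choose $\phi>0$ with $L_g\phi=0$. Off the origin, $u/\phi$ is
positive and superharmonic for the scalar-flat metric $\phi^{4/(n-2)}g$. A point
is polar, so $u/\phi$ extends to a superharmonic function on the ball. The
minimum principle gives the lower bound, and the Riesz decomposition gives the
other assertions.
\end{proof}

The following proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:form}
Let $3\le n\le29$ and $H\in\cV_{\le d}$. The problem
\begin{equation}\label{eq:corrector}
 \Delta\psi+V\psi=c(n)(\diver^2H)\,U,\qquad
 \psi(0)=0,\quad\nabla\psi(0)=0,\quad\lim_{r\to\infty}\psi=0,
\end{equation}
has a unique solution $\psi_H$, and $\psi_H=O(r^{d+2-n})$ at infinity. If
$H\ne0$, then
\[
 I(H):=\int_{\R^n}Z\Bigl[c(n)Q(H)U+c(n)(\diver^2H)\psi_H
 -\tfrac12f''(U)\psi_H^2\Bigr]\dd y>0.
\]
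\end{proposition}

\section{The critical upper bound}\label{sec:upper}

Let $3\le n\le29$ and let $u$ solve \eqref{eq:yamabe}. The next proposition says
that $u$ cannot form a bubble, even after a local modification that nearly
preserves the equation. The modification will be used only in
Section~\ref{sec:lower}.

\begin{proposition}\label{prop:nobubble}
Let $x_k\to0$, $\eps_k\to0$ and $R_k\to\infty$, with $\eps_kR_k\to0$. There is no
sequence of positive functions $u_k$ with the following properties, where
$\hat u_k(y)=\eps_k^\tau u_k(x_k+\eps_ky)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On each fixed ball of $\R^n$, $\hat u_k$ is smooth for large $k$ and
converges in $C^2$ to a bubble $U_{\lambda,b}$.
\item For some fixed $A$, we have $u_k=u$ outside $B_{A\eps_k}(x_k)$, and
\[
 \eps_k^{\tau+2}\sup_{B_{A\eps_k}(x_k)}|L_gu_k+f(u_k)|=o(R_k^{2-n}).
\]
\item $\hat u_k\ge3U_{\lambda,b}$ for $R_k/2\le|y|\le2R_k$.
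\end{enumerate}
\end{proposition}

Suppose that such a sequence exists. We pass to subsequences freely and omit the
index $k$; all limits are taken as $k\to\infty$.

\subsection{Normalization}

The maximum of $U_{\lambda,b}$ is nondegenerate, so $u_k$ has a critical point
$\xi=x_k+\eps_k(b+o(1))$. Put $\eps=u_k(\xi)^{-1/\tau}=(\lambda+o(1))\eps_k$. In
conformal normal coordinates at $\xi$, define
\[
 \tilde g_{ij}(y)=\hat g_{ij}(\eps y),\qquad S=c(n)\Scal_{\tilde g},\qquad
 v(y)=\eps^\tau(u_k/\phi_\xi)(\eps y),\qquad w=v-U.
\]
Then $w\to0$ in $C^2_{\rm loc}(\R^n)$, $w(0)=0$ and $\nabla w(0)=0$. The function
$v$ has at most one singular point $q$, the image of the origin. If $q$ is
present, then $|q|\to\infty$ by (i).

On shrinking neighborhoods of the origin, $\phi_\xi\to1$ and the change from the
coordinates $x$ to $z$ distorts distances by a factor $1+o(1)$. Thus (iii) gives
$v\ge2U$ on $\pa B_{R_k/\lambda}$. Since $u\ge c$, we also have $v\ge2U$ on
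$\pa B_{R^*}$ for some radius $R^*\asymp\eps^{-1/2}$, and we may take
$R^*\ne|q|$. Everything below takes place in $B_{R^*}$.

Let $h\in\cV_{\le4n}$ be the Taylor polynomial of $\log\tilde g$. Its
coefficients of degree $m$ are $O(\eps^m)$. In $B_{R^*}$ we have
$\log\tilde g-h=O(\eps^{2n})$ in $C^2$, and hence
\begin{equation}\label{eq:radial}
 \dd V_{\tilde g}=(1+O(\eps^{2n}))\dd y,\qquad
 \Delta_{\tilde g}\zeta=\Delta\zeta+O(\eps^{2n})|\zeta'|
 \quad\text{for radial }\zeta.
\end{equation}
By (ii) and Lemma~\ref{lem:extension},
\begin{equation}\label{eq:w}
 -\Delta_{\tilde g}w-Vw=N-Sv+e+\mathfrak m+O(\eps^{2n}),\qquad
 N=f(v)-f(U)-f'(U)w.
\end{equation}
Here $N\ge0$ by convexity, $e$ is supported in a fixed ball and is
$o(R_k^{2-n})$, and $\mathfrak m$ is zero or a positive point mass at $q$.

Because $v\in W^{1,1}$, the averages $\overline v$ and $\overline{|w|}$ are
continuous in $r$. Let $R$ be the first radius at which $\overline v=2U$. Then
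$R\to\infty$, $R\le\min\{R^*,R_k/\lambda\}$, and
\begin{equation}\label{eq:stop}
 \overline w(R)=U(R),\qquad \overline{|w|}\le3U\quad\text{on }[0,R].
\end{equation}
Let $h_{\le d}$ be the part of $h$ of degree at most $d$. Using any fixed norm on
$\cV_{\le d}$, set
\begin{equation}\label{eq:M}
 M=\max_{0\le r\le R}(1+r)^\tau\,\overline{|w|}(r)+\|h_{\le d}\|.
\end{equation}
By \eqref{eq:stop}, $M\to0$ and $M\ge cR^{-\tau}$. Therefore
\begin{equation}\label{eq:Mlower}
 \eps^\tau\le CM^2,\qquad e=o(M^2).
\end{equation}
We may assume that $h_{\le d}/M\to H\in\cV_{\le d}$.

Put $\kappa=\tau/2+1/8$. Since $\tau/2$ is a positive multiple of $1/4$, we have
$d<\kappa<d+1$ and $\kappa<\tau$. Also $\eps^\kappa=o(M)$ by \eqref{eq:Mlower}.
In $B_{R^*}$ we have $\eps(1+r)\le C\eps^{1/2}$, so
$(\eps(1+r))^m\le(\eps(1+r))^\kappa$ for each degree $m>d$. Consequently
$h/M\to H$ in $C^2_{\rm loc}$, and
\[
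 (1+r)^j|D^jh|\le C\min\{M(1+r)^\kappa,\eps\},\qquad j=0,1,2.
\]
Formula \eqref{eq:scal} now shows that $S/M\to c(n)\diver^2H$ locally uniformly,
and that in $B_{R^*}$
\begin{equation}\label{eq:S}
 |S|\le\frac{C\min\{M(1+r)^\kappa,\eps\}}{(1+r)^2},\qquad
 \overline S=c(n)\overline{Q(h)}+O\bigl(\eps M^2(1+r)^{2\kappa-2}\bigr).
\end{equation}

\subsection{Three estimates for the error}

\begin{lemma}\label{lem:limit}
$w/M\to\psi_H$ in $C^1_{\rm loc}(\R^n)$.
\end{lemma}

\begin{proof}
On a fixed ball, $w/M$ is bounded in $L^1$ by \eqref{eq:M}, and $N=o(1)w$. After
division by $M$, \eqref{eq:w} is thus a linear equation for $w/M$ with bounded
coefficients and bounded right side. By interior estimates, a subsequence
converges in $C^1_{\rm loc}$ to a solution $\psi$ of the equation in
\eqref{eq:corrector}, with $\psi(0)=0$ and $\nabla\psi(0)=0$. Moreover
$\overline{|\psi|}\le(1+r)^{-\tau}$, so scaled interior estimates on dyadic annuli
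show that $\psi\to0$ at infinity. Hence $\psi=\psi_H$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\gamma=2\tau-\kappa$, so that $\tau<\gamma<2\tau$. There is a fixed $r_0$
such that $w\ge-CMr^{-\gamma}$ for $r_0\le r\le R^*$.
\end{lemma}

\begin{proof}
Let $\mathcal L=-\Delta_{\tilde g}+S-V$. Take $r_0$ so large that $e=0$ outside
$B_{r_0}$. For $r_0\le r\le R^*$, \eqref{eq:radial}, \eqref{eq:w} and
\eqref{eq:S} give
\[
 \mathcal Lw\ge-|S|U-C\eps^{2n}\ge-CMr^{-\gamma-2},\qquad
 \mathcal Lr^{-\gamma}=\bigl(\gamma\kappa+O(r^{-2}+\eps)\bigr)r^{-\gamma-2},
\]
the first in the sense of distributions. After enlarging $r_0$, we have
$\mathcal Lr^{-\gamma}\ge cr^{-\gamma-2}$. Having a positive strict
supersolution, $\mathcal L$ obeys the maximum principle on this annulus. Finally,
$w>0$ on $\pa B_{R^*}$, and $|w|\le CM$ on $\pa B_{r_0}$ by
Lemma~\ref{lem:limit}.
\end{proof}

\begin{lemma}\label{lem:test}
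For any sequence of radii $s\to\infty$ with $s\le R$,
\begin{equation}\label{eq:test}
 \bigl(2\tau^2|\Sph^{n-1}|+o(1)\bigr)\,\overline w(s)+I(H)M^2
 \le o\bigl(M^2+Ms^{-\tau}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By continuity of $\overline w$ we may assume that $s\ne|q|$. Put $\zeta=Z-Z(s)$.
Then $\zeta=0$ on $\pa B_s$, $|\zeta|\le CU$ in $B_s$, and
$(-\Delta-V)\zeta=Z(s)V$. The function $Z$ is increasing for $r^2\ge p$, and
$p\le5$, so $\zeta\le0$ for $3\le r\le s$.

Multiply \eqref{eq:w} by $\zeta$ and apply Green's formula on $(B_s,\tilde g)$.
The contribution of $\mathfrak m$ is nonpositive, and that of $e$ is $o(M^2)$.
By \eqref{eq:stop}, the errors from \eqref{eq:radial} total
$O(\eps^{2n}s^n)=o(M^2)$. Thus
\begin{equation}\label{eq:green}
 |\pa B_s|Z'(s)\,\overline w(s)+Z(s)\int_{B_s}Vw\dd y
 \le\int_{B_s}\zeta N\dd V_{\tilde g}-\int_{B_s}\zeta Sv\dd y+o(M^2).
\end{equation}
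On the left, $|\pa B_s|Z'(s)\to2\tau^2|\Sph^{n-1}|$, while \eqref{eq:M} gives
\[
 |Z(s)|\int_{B_s}V|w|\dd y\le CMs^{-2\tau}\int_0^s(1+r)^{\tau-3}\dd r
 =o(Ms^{-\tau}).
\]

Next, $\int\zeta Sv=\int\zeta\overline SU+\int\zeta Sw$. By \eqref{eq:M} and
\eqref{eq:S}, after integration over spheres these two integrands are bounded by
$CM^2(1+r)^{2\kappa-2\tau-1}$ and $CM^2(1+r)^{\kappa-\tau-1}$. Since
$\kappa<\tau$, dominated convergence and Lemma~\ref{lem:limit} give
\[
 M^{-2}\int_{B_s}\zeta Sv\dd y\to
 c(n)\int_{\R^n}Z\bigl[Q(H)U+(\diver^2H)\psi_H\bigr]\dd y.
\]

Finally, $\zeta N\le0$ outside $B_3$. Hence, for every fixed $\rho\ge3$,
\[
 \limsup M^{-2}\int_{B_s}\zeta N\dd V_{\tilde g}
 \le\lim M^{-2}\int_{B_\rho}\zeta N\dd V_{\tilde g}
 =\frac12\int_{B_\rho}Zf''(U)\psi_H^2\dd y.
\]
Let $\rho\to\infty$ and insert these estimates in \eqref{eq:green}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:nobubble}]
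First take $s=R$ in \eqref{eq:test}. As $\overline w(R)>0$ and $R^{-\tau}\le CM$,
we obtain $I(H)\le0$. Proposition~\ref{prop:form} gives $H=0$. So
$\|h_{\le d}\|=o(M)$, and $w/M\to0$ locally uniformly by Lemma~\ref{lem:limit}.
The maximum in \eqref{eq:M} is therefore attained at radii $s\to\infty$, and
\begin{equation}\label{eq:attained}
 \overline{|w|}(s)=(1+o(1))Ms^{-\tau}.
\end{equation}
Comparing with \eqref{eq:stop}, we find $M\le Cs^{-\tau}$. At these radii
\eqref{eq:test} thus gives $\overline w(s)\le o(Ms^{-\tau})$. By
Lemma~\ref{lem:barrier},
\[
 \overline{|w|}(s)\le\overline w(s)+CMs^{-\gamma}\le o(Ms^{-\tau}),
\]
which contradicts \eqref{eq:attained}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $|z_k|^\tau u(z_k)\to\infty$ for some $z_k\to0$. Put
$l_k(x)=|z_k|/2-|x-z_k|$, let $x_k$ maximize $l_k^\tau u$ on the ball
$\{l_k\ge0\}$, and set $\eps_k=u(x_k)^{-1/\tau}$. Then
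$l_k(x_k)/\eps_k\to\infty$, and $u\le2^\tau u(x_k)$ on the ball of radius
$l_k(x_k)/2$ about $x_k$. By elliptic estimates and the classification, a
subsequence of $\hat u_k(y)=\eps_k^\tau u(x_k+\eps_ky)$ converges to a bubble in
$C^2_{\rm loc}(\R^n)$. So (i) and (ii) hold with $u_k=u$. By
Lemma~\ref{lem:extension}, $\hat u_k\ge c\eps_k^\tau$, which gives (iii) when
$R_k$ is a large fixed multiple of $\eps_k^{-1/2}$. This contradicts
Proposition~\ref{prop:nobubble}.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

\subsection{The Pohozaev integral and the removable alternative}

For large $t$ and $\theta\in\Sph^{n-1}$, put
$W(t,\theta)=e^{-\tau t}u(e^{-t}\theta)$, and let $\bW(t)$ be its average in
$\theta$. By Theorem~\ref{thm:upper}, $W$ is bounded. The Harnack inequality and
Schauder estimates on dyadic annuli then give $W\asymp\bW$ and
$|D^jW|\le C_j\bW$ for all $j$. Since $g_{ij}=\delta_{ij}+O(|x|^2)$,
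\begin{equation}\label{eq:cyl}
 W_{tt}+\Delta_\theta W-\tau^2W+f(W)=O(e^{-2t}\,\bW).
\end{equation}
The bound $u\ge c$ says that $e^{-2t}\le C\bW^{p-1}$. Averaging \eqref{eq:cyl}
therefore yields
\begin{equation}\label{eq:avg}
 \bW''=\tau^2\,\bW\bigl(1+O(\bW^{p-1})\bigr).
\end{equation}
The Pohozaev integral
\[
 P(t)=\fint_{\Sph^{n-1}}\Bigl(\mathcal E(W,W_t)
 -\tfrac12|\nabla_\theta W|^2\Bigr)\dd\theta
\]
satisfies $|P|\le C\bW^2$. Multiplying \eqref{eq:cyl} by $W_t$ shows that
$|P'|\le Ce^{-2t}$.

\begin{lemma}\label{lem:removable}
If $\bW(t)\to0$ as $t\to\infty$, then $u$ has a smooth positive extension to
$B_1$.
\end{lemma}

\begin{proof}
Fix $0<\eta<\min\{\tau,1/p\}$. By \eqref{eq:avg}, $\bW''\ge(\tau-\eta)^2\,\bW$ for
large $t$, so $\bW\le Ce^{-(\tau-\eta)t}$ by the maximum principle. Thus
$u+|x||\nabla u|\le C|x|^{-\eta}$. It follows that $a_0=0$ in
Lemma~\ref{lem:extension} and that $f(u)\in L^s$ near the origin for some $s>n$.
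Elliptic regularity and the bound $u\ge c$ finish the proof.
\end{proof}

For the rest of this section, suppose that Theorem~\ref{thm:lower} fails. By
Lemma~\ref{lem:removable},
\begin{equation}\label{eq:osc}
 0=\liminf_{t\to\infty}\bW(t)<\limsup_{t\to\infty}\bW(t).
\end{equation}
Then $P$ tends to zero along a sequence, and integration of $P'$ gives
\begin{equation}\label{eq:P}
 |P(t)|\le Ce^{-2t}.
\end{equation}

\subsection{Selection of a bubble}

\begin{lemma}\label{lem:select}
There are $\rho_j\to0$, $\sigma_j\to0$ and $R_j\to\infty$, with
$\sigma_jR_j\to0$ and $\rho_jR_j\to0$, such that $v_j(y)=\rho_j^\tau u(\rho_jy)$
converges to a bubble $U_{\lambda,b}$ in $C^2_{\rm loc}(\R^n\setminus\{0\})$ and
\begin{equation}\label{eq:necks}
 v_j\le C\quad\text{for }\sigma_j\le|y|\le1,\qquad
 v_j\ge cR_j^{2-n}\quad\text{for }R_j\le|y|\le cR_j^2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Small critical values.}
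Let $t_i$ be critical points of $\bW$ with $\bW(t_i)\to0$. A subsequence of
$W(t_i+\cdot,\cdot)/\bW(t_i)$ converges smoothly to a positive solution of
$\phi_{tt}+\Delta_\theta\phi=\tau^2\phi$ on $\R\times\Sph^{n-1}$. This corresponds
to a positive harmonic function on $\R^n\setminus\{0\}$, so by B\^ocher's theorem
$\phi$ is a combination of $e^{\pm\tau t}$. The normalization forces
$\phi=\cosh\tau t$, and thus $P(t_i)/\bW(t_i)^2\to-\tau^2/2$.

In view of \eqref{eq:P}, we can therefore fix $0<\vartheta<\limsup\bW$ such that
$\bW(t)\le Ce^{-t}$ at every critical point where $\bW\le\vartheta$. We also take
$\vartheta$ so small that the term $O(\bW^{p-1})$ in \eqref{eq:avg} has modulus at
most $1/2$ when $\bW\le\vartheta$.

\emph{Step 2. The necks.}
Start from a time at which $\bW>\vartheta$. By \eqref{eq:osc}, the set
$\{\bW\le\vartheta\}$ is unbounded and its components are compact. On it
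$\bW''>0$, so each component contains exactly one critical point, and these
points do not accumulate. List the components in increasing order as
$I_j=[t_j^-,t_j^+]$. Let $s_j\in I_j$ be the critical point and put
$m_j=\bW(s_j)$.

Multiplying \eqref{eq:avg} by $\bW'$ and integrating from $s_j$, we get
$(\bW')^2=\tau^2(\bW^2-m_j^2)(1+O(\bW^{p-1}))$ on $I_j$. Hence
\[
 \tau|t-s_j|=\int_{m_j}^{\bW(t)}\frac{1+O(\xi^{p-1})}{\sqrt{\xi^2-m_j^2}}\dd\xi
 =\log\frac{\bW(t)}{m_j}+O(1).
\]
Since $\bW(t_j^\pm)=\vartheta$, this gives
\begin{equation}\label{eq:neck}
 \bW(t)\asymp m_je^{\tau|t-s_j|}\quad\text{on }I_j,\qquad
 e^{|t_j^\pm-s_j|}\asymp m_j^{-1/\tau}.
\end{equation}

\emph{Step 3. Two necks of very different sizes.}
By Step 1, $m_j\le Ce^{-s_j}\to0$, so $s_{j+1}-s_j\to\infty$ by \eqref{eq:neck}.
Then $s_j/j\to\infty$, and the same bound gives $m_j^{1/j}\to0$. Consequently
\[
 m_{j+1}/m_j\to0\quad\text{along a subsequence of indices }j.
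\]
For these indices set
\[
 \rho_j=e^{-t_{j+1}^-},\qquad \sigma_j=e^{-s_{j+1}}/\rho_j,\qquad
 R_j=e^{-s_j}/\rho_j.
\]
A further subsequence of $v_j$ converges in $C^2_{\rm loc}(\R^n\setminus\{0\})$ to
a positive solution of the flat equation. Its Pohozaev integral vanishes by
\eqref{eq:P}, so it is not a Fowler solution. It is therefore a bubble
$U_{\lambda,b}$.

Since $|y|^\tau U_{\lambda,b}\to0$ at infinity, there is a fixed $T>0$ with
$\bW(t_{j+1}^--T)<\vartheta$ for large $j$. Hence $0<t_{j+1}^--t_j^+\le T$, and
\eqref{eq:neck} gives
\[
 \sigma_j\asymp m_{j+1}^{1/\tau},\qquad R_j\asymp m_j^{-1/\tau}.
\]
Thus $\sigma_jR_j\to0$, while $\rho_jR_j=e^{-s_j}\to0$. Finally,
$v_j(y)\asymp|y|^{-\tau}\,\bW(t_{j+1}^--\log|y|)$. The two annuli in
\eqref{eq:necks} correspond to times in $[t_{j+1}^-,s_{j+1}]$ and in
$[t_j^-,s_j]$. By \eqref{eq:neck}, we have
$v_j\asymp m_{j+1}\sigma_j^{-\tau}\asymp1$ on the first and
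$v_j\asymp m_jR_j^{-\tau}\asymp R_j^{2-n}$ on the second.
\end{proof}

\subsection{Removal of the inner neck}

Write $g_j(y)=g(\rho_jy)$. Then $-L_{g_j}v_j=f(v_j)$ for $y\ne0$, and $g_j$
converges smoothly to the Euclidean metric.

\begin{lemma}\label{lem:fill}
There are smooth positive functions $\hat u_j$, equal to $v_j$ outside $B_{1/2}$,
such that $\hat u_j\to U_{\lambda,b}$ in $C^2_{\rm loc}(\R^n)$ and
$|L_{g_j}\hat u_j+f(\hat u_j)|\le C\sigma_j^{n-2}$.
\end{lemma}

\begin{proof}
Let $K$ bound $v_j$ on $\sigma_j\le|y|\le1$. Fix $r_1\in(0,1)$, small in terms of
$K$, and consider
\[
 -L_{g_j}z_j=f(z_j)\quad\text{in }B_{r_1},\qquad
 z_j=v_j\quad\text{on }\pa B_{r_1}.
\]
Zero is a subsolution. If $2nK/r_1^2>f(2K)$, then $K(2-|y|^2/r_1^2)$ is a
supersolution for large $j$. So there is a smooth solution with $0<z_j\le2K$.

On $\sigma_j<|y|<r_1$, the difference $v_j-z_j$ is annihilated by an operator
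$\Delta_{g_j}+c_j$ with $|c_j|\le C(K)$. The function $\phi=r^{2-n}+r^{5/2-n}$
satisfies
\[
 (\Delta_{g_j}+c_j)\phi=-\tfrac12\bigl(n-\tfrac52\bigr)r^{1/2-n}+O(r^{2-n})<0
\]
there, if $r_1$ is small. The difference vanishes on $\pa B_{r_1}$ and has modulus
at most $2K$ on $\pa B_{\sigma_j}$. The maximum principle gives
\[
 |v_j-z_j|\le2K\sigma_j^{n-2}\phi\qquad\text{for }\sigma_j\le|y|\le r_1.
\]
By interior estimates, $z_j\to U_{\lambda,b}$ in $C^2_{\rm loc}(B_{r_1})$, and
$v_j-z_j=O(\sigma_j^{n-2})$ in $C^1$ on $r_1/4\le|y|\le r_1/2$. Take
$\hat u_j=\chi z_j+(1-\chi)v_j$, where $\chi$ is a fixed cutoff supported in
$B_{r_1/2}$ and equal to one on $B_{r_1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We apply Proposition~\ref{prop:nobubble} to
$u_j(x)=\rho_j^{-\tau}\hat u_j(x/\rho_j)$, with centers $0$, scales $\rho_j$ and
radii $LR_j$, where $L$ is a large constant. Lemma~\ref{lem:fill} gives (i). It
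also gives (ii), because $\sigma_jR_j\to0$. For $LR_j/2\le|y|\le2LR_j$ we have
$\hat u_j\ge cR_j^{2-n}$ by \eqref{eq:necks}, whereas
$U_{\lambda,b}\le CL^{2-n}R_j^{2-n}$. So (iii) holds if $L$ is large, and we have
a contradiction.
\end{proof}

\section{Fowler asymptotics}\label{sec:fowler}

This step is valid in every dimension. The use of the translation Jacobi fields
comes from \cite{KMPS,Mar}, and the reduction to a perturbed ODE for the average
is as in \cite{HLT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:upper} and \ref{thm:lower}, $W\asymp1$. By the
classification, every sequence of translates $W(t_i+\cdot,\cdot)$ with
$t_i\to\infty$ has a subsequence converging in $C^\infty_{\rm loc}$ to a Fowler
profile. Hence $W-\bW\to0$ uniformly in $\theta$, and $X(t)=(\bW,\bW')$ eventually
stays in a compact set $\mathcal K=\{(v,v'):v>0,\ \mathcal E\le-c\}$. On
$\mathcal K$ we have $\tau v\pm v'\asymp1$.

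\emph{Step 1. Exponential symmetry.}
For a positive function $v(t)$ with $|v'|<\tau v$, put
\[
 \mathcal L_v=-\pa_t^2+\tau^2+n-1-f'(v),\qquad
 J_\pm=e^{\pm t}(\tau v\pm v'),\qquad \Phi_\pm=J_\pm^{7/8}J_\mp^{1/8}.
\]
If $v$ is a Fowler profile, differentiation of \eqref{eq:ode} shows that
$\mathcal L_vJ_\pm=0$. These two solutions are independent, so
\[
 \frac{\mathcal L_v\Phi_\pm}{\Phi_\pm}
 =\frac7{64}\Bigl(\frac{J_+'}{J_+}-\frac{J_-'}{J_-}\Bigr)^2>0.
\]
By compactness of the translates, the functions $\Phi_\pm\asymp e^{\pm3t/4}$ formed
from $v=\bW$ satisfy $\mathcal L_{\bW}\Phi_\pm\ge c\Phi_\pm$ for large $t$.

Let $\varphi(t)=\|W(t,\cdot)-\bW(t)\|_{L^2(\Sph^{n-1})}$. Multiply \eqref{eq:cyl}
by $W-\bW$ and integrate in $\theta$. The Poincar\'e and Cauchy--Schwarz
inequalities give $\mathcal L_{\bW}\varphi\le o(1)\varphi+Ce^{-2t}$ wherever
$\varphi>0$. Since $\varphi$ is bounded, the maximum principle yields
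$\varphi\le C\Phi_-+\eta\Phi_+$ for every $\eta>0$. Thus $\varphi\le Ce^{-3t/4}$.

\emph{Step 2. Choice of the Fowler solution.}
Averaging \eqref{eq:cyl} and expanding $f$ about $\bW$, we see that $\bW$ solves
\eqref{eq:ode} up to an error $O(\varphi^2+e^{-2t})=O(e^{-3t/2})$. Let $\Theta_t$
be the phase flow of \eqref{eq:ode}. The invariant set $\mathcal K$ consists of a
nondegenerate minimum of $\mathcal E$ and closed orbits around it, so the period
$T$ extends to a smooth positive function on $\mathcal K$. Differentiating
$\Theta_t(Y)=\Theta_{t-jT(Y)}(Y)$ in $Y$, with $j$ an integer nearest to $t/T(Y)$,
gives $|D\Theta_t|\le C(1+|t|)$ on $\mathcal K$. Therefore
\[
 \Bigl|\frac{\dd}{\dd s}\Theta_{t-s}(X(s))\Bigr|\le C(1+|s-t|)e^{-3s/2}.
\]
Taking $t=0$ shows that $X_\infty=\lim_{s\to\infty}\Theta_{-s}(X(s))$ exists in
$\mathcal K$. Integrating over $s\ge t$ gives
$X(t)=\Theta_t(X_\infty)+O(e^{-3t/2})$. So $\bW=v+O(e^{-3t/2})$ for a Fowler
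profile $v$, which we now use to define $\mathcal L_v$ and $J_\pm$.

\emph{Step 3. The next term.}
Put $z=W-v$. Steps 1 and 2 and interior estimates give $|z|\le Ce^{-3t/4}$, and
hence
\begin{equation}\label{eq:z}
 z_{tt}+\Delta_\theta z-\tau^2z+f'(v)z=O(e^{-3t/2}).
\end{equation}
Split $z=z_0+z_1+z_2$ into spherical harmonics of degree $0$, of degree $1$, and
of degree at least $2$. We know that $z_0=O(e^{-3t/2})$. The function $z_1$ is
bounded and $\mathcal L_vz_1=O(e^{-3t/2})$. Since $J_\pm\asymp e^{\pm t}$,
variation of parameters gives $z_1=(a\cdot\theta)J_-+O(e^{-3t/2})$ for some
$a\in\R^n$.

As in Step 1, $\varphi_2=\|z_2\|_{L^2(\Sph^{n-1})}$ satisfies
$(\mathcal L_v+n+1)\varphi_2\le Ce^{-3t/2}$ where it is positive. For small
$\eta\in(0,1/2)$,
\[
 (\mathcal L_v+n+1)(e^{-\eta t}J_-)
 =\bigl(n+1-\eta^2+2\eta J_-'/J_-\bigr)e^{-\eta t}J_-\ge e^{-\eta t}J_-.
\]
Comparison with $Ce^{-\eta t}J_-$ plus an arbitrarily small multiple of $J_+$ gives
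$\varphi_2\le Ce^{-\beta t}$, where $\beta=1+\eta$. The function
$z-(a\cdot\theta)J_-$ also satisfies \eqref{eq:z}, so interior estimates yield
\[
 W=v+(a\cdot\theta)e^{-t}(\tau v-v')+O(e^{-\beta t}).
\]
For $u_F(r)=r^{-\tau}v(-\log r)$ we have $ru_F'+(n-2)u_F=r^{-\tau}(\tau v-v')$.
This proves \eqref{eq:main}.
\end{proof}

\appendix

\section{The Pohozaev quadratic form}\label{app}

We prove Proposition~\ref{prop:form}. Uniqueness of $\psi_H$ follows from
nondegeneracy. If $d<2$ there is nothing more to prove, so let $2\le d\le6$. Note
that $2d<n-2$, which makes all the integrals below converge and justifies the
integrations by parts.

The splitting into three types of blocks goes back to \cite[Appendix A]{KMS}. See
Gong--Kim--Wei \cite{GKW} for its formulation in terms of tensor harmonics and for
the interpretation of $I$ as a derivative under dilation. The calculation is kept
short by the recurrences \eqref{eq:omega} and \eqref{eq:rec}.

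\subsection*{Tensor harmonics}

Write $H=\sum_{m=2}^dr^mH_m(\theta)$, where the $H_m$ are trace-free symmetric
tensors on the round sphere $(\Sph^{n-1},g_S)$. For such tensors, $\nabla$ and
$\diver$ refer to $g_S$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. The
Euclidean divergences of $H$ are $\diver H=\sum r^{m-1}\diver H_m$ and
$\diver^2H=\sum r^{m-2}\diver\diver H_m$. The Cartesian components of $H_m$
satisfy $\sum_{i,j}|\nabla_\theta(H_m)_{ij}|^2=|\nabla H_m|^2+2|H_m|^2$. Hence
\begin{equation}\label{eq:Qsphere}
 -4\int_{\Sph^{n-1}}Q(H)(r\theta)\dd\theta
 =\sum_{m,s}r^{m+s-2}\bigl\langle(ms+\mathcal A)H_m,H_s\bigr\rangle,
\end{equation}
where $\mathcal A=\nabla^*\nabla+2-2\diver^*\diver$, acting on trace-free tensors.

The trace-free symmetric tensors on the sphere have an orthogonal basis of tensor
harmonics $E$, each even or odd, of the following three types \cite{RO}. Here
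$\ell\ge2$, $\Lambda=\ell(\ell+n-2)$ and $\nu=\Lambda/(n-1)$. In each case the
listed identities give $\mathcal AE=\lambda_EE$.
\begin{enumerate}
\item[(T)] $\diver E=0$, and the Cartesian components of $E$ are spherical
harmonics of degree $\ell$. Then $\nabla^*\nabla E=(\Lambda-2)E$, so
$\lambda_E=\Lambda$.
\item[(V)] $E=\mathcal L_Xg_S$, where $\diver X=0$ and
$\nabla^*\nabla X=(\Lambda-1)X$. Then $\nabla^*\nabla E=(\Lambda-n-1)E$ and
$\diver E=-(\Lambda-n+1)X$, so $\lambda_E=0$.
\item[(S)] $E=\nabla^2Y+\nu Yg_S$, where $Y$ is a spherical harmonic of degree
$\ell$ with $\|Y\|=1$. Then $\nabla^*\nabla E=(\Lambda-2n+2)E$ and
$\diver E=-(n-2)(\nu-1)\nabla Y$, so $\lambda_E=-(n-3)\nu$. Moreover
$\diver\diver E=\|E\|^2Y$ and $\|E\|^2=(n-2)(\nu-1)\Lambda$.
\end{enumerate}
For types (T) and (V), $\diver\diver E=0$.

Fix $E$, and let $x_m$ be its coefficient in $H_m$. The degrees $m$ with
$x_m\ne0$ all have the same parity. For type (T) they lie in
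$\{\ell,\ell+2,\dots\}$. For type (S) they lie in $\{\ell+2,\ell+4,\dots\}$,
because $r^{m-2}\diver\diver H_m$ is a homogeneous polynomial of degree $m-2$. For
type (V) they are at least $3$. Indeed, $\diver H_2$ is the restriction of a
linear vector field tangent to the sphere, so it is a Killing field. Being a
divergence, it is also orthogonal to all Killing fields, so it vanishes.

\subsection*{The corrector}

In this appendix $t=\log r$ and $T=\tanh t=(r^2-1)/(r^2+1)$. For $Y$ as in (S),
\[
 (\Delta+V)\bigl(\omega(t)YU\bigr)=r^{-2}(D\omega)YU,\qquad
 D\omega=\omega''-(n-2)T\omega'+\bigl(n(1-T^2)-\Lambda\bigr)\omega.
\]
For $m\ge\ell$ we have $m^2>\nu$, and we put $e_m=r^m/(m^2-\nu)$. Using
$T'=1-T^2$, we find
\[
 D\bigl[(T-m)e_m\bigr]=(n-1)Tr^m-m(m^2+n-2-\Lambda)e_m.
\]
Set $A_m=(m+\ell)(n-2+\ell-m)$ and $B_m=(m-2-\ell)(m+\ell+n-4)$. For the indices
$m$ and $m-2$, the last identity can be written as
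\begin{align*}
 D\bigl[(T-m)e_m\bigr]&=(m-1)A_me_m-(n-1)(1-T)r^m,\\
 D\bigl[(T-m+2)e_{m-2}\bigr]&=-(m-1)B_me_{m-2}+(n-1)(1+T)r^{m-2}.
\end{align*}
The last terms cancel in the sum, because $(1-T)r^2=1+T$. Since $B_{\ell+2}=0$ and
$A_m>0$ for $m\le d$, the recurrence
\begin{equation}\label{eq:omega}
 (m-1)(A_m\omega_m-B_m\omega_{m-2})=(T-m)e_m+(T-m+2)e_{m-2}
\end{equation}
defines functions $\omega_m$ with $D\omega_m=e_m$, for $m=\ell+2,\ell+4,\dots$ up
to $d$.

For type (S), put $\hat x_m=(m^2-\nu)x_m$, so that $x_mr^m=\hat x_me_m$. The
finite sum
\[
 \psi_H=c(n)\sum_{E\text{ of type (S)}}\|E\|^2\sum_m\hat x_m\,\omega_mYU
\]
solves the equation in \eqref{eq:corrector}. Each $\omega_mY$ is a combination of
the functions $(T-j)r^jY$ with $j=\ell,\ell+2,\dots,m$. So $\psi_H$ is smooth, is
$O(r^2)$ at the origin, and has $i$th derivatives $O(r^{d+2-n-i})$ at infinity.

\subsection*{Reduction to matrices}

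Write $\psi=\psi_H$, $G=c(n)\diver^2H$, $\dot G=2G+y\cdot\nabla G$ and
$\dot\psi=\tau\psi+y\cdot\nabla\psi$. Differentiating $(\Delta+V)\psi=GU$ under
dilations gives
\[
 (\Delta+V)\dot\psi+f''(U)Z\psi=\dot GU+GZ.
\]
Multiply by $\psi$ and integrate. Since
$\int\psi(\Delta+V)\dot\psi=\int GU\dot\psi=-\int(\dot GU+GZ)\psi$, we get
$\frac12\int f''(U)Z\psi^2=\int(\dot GU+GZ)\psi$. Integrating also the term
$ZUQ(H)$ by parts, we obtain
\begin{equation}\label{eq:I}
 I(H)=-\frac{c(n)}2\int_{\R^n}U^2\,(2+y\cdot\nabla)Q(H)\dd y
 -\int_{\R^n}\dot GU\psi\dd y.
\end{equation}

Let $\dd\mu=r^{n-3}U^2\dd r=(2\cosh t)^{2-n}\dd t$ and $b_j=\int r^j\dd\mu$. An
integration by parts and the identity $(1-T)r^2=1+T$ give
\begin{equation}\label{eq:moments}
 \int Tr^j\dd\mu=\frac{j}{n-2}\,b_j,\qquad
 \frac{b_{j+2}}{b_j}=\frac{n-2+j}{n-4-j}.
\end{equation}
The operator $D$ is symmetric with respect to $\mu$, so $\int\omega_me_s\dd\mu$ is
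symmetric in $m$ and $s$. Inserting \eqref{eq:Qsphere} and the formula for $\psi_H$
in \eqref{eq:I}, we find $I(H)=\frac18c(n)\sum_E\|E\|^2I_E$, where
\[
 I_E=\begin{cases}
 \sum_{m,s}(m+s)(ms+\lambda_E)\,b_{m+s}\,x_mx_s&\text{for types (T) and (V)},\\[2pt]
 \sum_{m,s}(m+s)\,q_{ms}\,\hat x_m\hat x_s&\text{for type (S)},
 \end{cases}
\]
and
\[
 q_{ms}=q_{sm}=\int\bigl[(ms+\lambda_E)e_m-K\omega_m\bigr]e_s\dd\mu,\qquad
 K=4c(n)\|E\|^2=(n-2)^2\nu(\nu-1).
\]
It remains to show that each $I_E$ is positive definite on the admissible degrees.
The degree $6$ occurs only when $26\le n\le29$.

\subsection*{Positivity for types (T) and (V)}

Here $\lambda_E\ge0$, so the diagonal entries are positive. Consider two degrees
$m$ and $m+2$. By the Cauchy--Schwarz inequality,
$(m^2+\lambda_E)((m+2)^2+\lambda_E)\ge(m(m+2)+\lambda_E)^2$. By
\eqref{eq:moments},
\[
 \frac{b_{2m}b_{2m+4}}{b_{2m+2}^2}=1+\frac{4(n-3)}{(n-4)^2-4(m+1)^2}
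 >1+\frac4{n-4}>\frac98\ge\frac{(m+1)^2}{m(m+2)}.
\]
The corresponding $2\times2$ determinant is therefore positive.

The only larger block has type (T), $\ell=2$, $\lambda_E=2n$, and degrees $2,4,6$.
We have just seen that its first two leading minors are positive. After the row
of degree $m$ is divided by $4b_{m+4}$, its determinant becomes
\begin{equation}\label{eq:det}
 \begin{vmatrix}
 2(n-8)&3(n+4)&\frac{4(n+4)(n+6)}{n-10}\\[4pt]
 3(n-10)&4(n+8)&\frac{5(n+6)(n+12)}{n-12}\\[4pt]
 4(n-12)&5(n+12)&\frac{6(n+8)(n+18)}{n-14}
 \end{vmatrix}
 =\frac{768(n-2)(n-3)(34n-n^2-144)}{(n-10)(n-12)(n-14)}.
\end{equation}
(The cofactors of the last column are $-n^2+94n-264$, $2n^2-136n+384$ and
$-n^2+54n-152$.) For $n=26,27,28,29$, the factor $34n-n^2-144$ equals
$64,45,24,1$. So this block is positive definite as well.

\subsection*{Positivity for type (S)}

By \eqref{eq:omega} and the first identity in \eqref{eq:moments},
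\[
 (m-1)(s^2-\nu)(A_mq_{ms}-B_mq_{m-2,s})=\alpha\,b_{m+s}-\alpha'\,b_{m+s-2},
\]
where the term $B_mq_{m-2,s}$ is absent if $m=\ell+2$, and
\begin{align*}
 \alpha&=\frac{(m-1)A_m(ms+\lambda_E)-K\bigl(\frac{m+s}{n-2}-m\bigr)}{m^2-\nu}\\
 &=s(m-1)(n-2-m)+\nu\bigl[(n-2)s-(n-3)(n-1-m)\bigr],\\[4pt]
 \alpha'&=\frac{(m-1)B_m((m-2)s+\lambda_E)
 +K\bigl(\frac{m+s-2}{n-2}-m+2\bigr)}{(m-2)^2-\nu}\\
 &=s(m-1)(n-4+m)-\nu\bigl[(n-2)s+(n-3)(n-3+m)\bigr].
\end{align*}
To check the two divisions, substitute $A_m=(n-1)\nu+m(n-2-m)$ and
$B_m=(m-2)(m+n-4)-(n-1)\nu$, and compare powers of $\nu$. The resulting
expressions satisfy
\[
 (n-4+m+s)\alpha-(n-2-m-s)\alpha'=2(n-3)(m-1)(s^2-\nu).
\]
The second identity in \eqref{eq:moments} now gives
\begin{equation}\label{eq:rec}
 A_mq_{ms}-B_mq_{m-2,s}=\frac{2(n-3)}{n-4+m+s}\,b_{m+s}.
\end{equation}
Since $A_m>0$ and $B_m\ge0$, every $q_{ms}$ is positive. This settles the blocks of
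size one.

The only other block has $\ell=2$ and degrees $4,6$. There $A_4=6(n-4)$,
$A_6=8(n-6)$ and $B_6=2(n+4)$, so \eqref{eq:rec} and \eqref{eq:moments} give
\[
 \frac{q_{46}}{q_{44}}=\frac{n+4}{n-12},\qquad
 \frac{q_{66}}{q_{46}}=\frac{n^2-n-32}{(n-6)(n-14)}.
\]
The determinant of the block is
\begin{equation}\label{eq:det2}
 96\,q_{44}q_{66}-100\,q_{46}^2
 =4q_{44}q_{46}\,\frac{(n-2)(86n-n^2-408)}{(n-6)(n-12)(n-14)},
\end{equation}
which is positive for $26\le n\le29$. This proves
Proposition~\ref{prop:form}.\qed

\begin{remark}
The quadratic factors in \eqref{eq:det} and \eqref{eq:det2} agree with those
obtained in \cite[Appendix A]{HJWXZ} from the matrices of \cite{KMS}. As observed
there, the first one changes sign between $n=29$ and $n=30$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality},
J. Funct. Anal. \textbf{100} (1991), 18--24.

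\bibitem{Bre} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation},
J. Amer. Math. Soc. \textbf{21} (2008), 951--979.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and
local behavior of semilinear elliptic equations with critical Sobolev growth},
Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CL98} C.-C. Chen and C.-S. Lin, \emph{Estimate of the conformal scalar
curvature equation via the method of moving planes. II}, J. Differential Geom.
\textbf{49} (1998), 115--178.

\bibitem{CL99} C.-C. Chen and C.-S. Lin, \emph{On the asymptotic symmetry of
singular solutions of the scalar curvature equations}, Math. Ann. \textbf{313}
(1999), 229--245.

\bibitem{Druet} O. Druet, \emph{From one bubble to several bubbles: the
low-dimensional case}, J. Differential Geom. \textbf{63} (2003), 399--473.

\bibitem{F} R. H. Fowler, \emph{Further studies of Emden's and similar
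differential equations}, Quart. J. Math. \textbf{2} (1931), 259--288.

\bibitem{GKW} L. Gong, S. Kim and J. Wei, \emph{An ambient metric framework for
sharp compactness of the constant $Q_{2N}$-curvature problem}, arXiv:2611.06551.

\bibitem{HJWXZ} Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong and L. Zhang,
\emph{Isolated singularities of solutions to the Yamabe equation in higher
dimensions I}, arXiv:2609.28323.

\bibitem{HJWXZ2} Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong and L. Zhang,
\emph{Isolated singularities of solutions to the Yamabe equation in higher
dimensions II}, arXiv:2610.24703.

\bibitem{HLT} Z.-C. Han, Y. Y. Li and E. V. Teixeira, \emph{Asymptotic behavior of
solutions to the $\sigma_k$-Yamabe equation near isolated singularities}, Invent.
Math. \textbf{182} (2010), 635--684.

\bibitem{HXZ} Z.-C. Han, J. Xiong and L. Zhang, \emph{Asymptotic behavior of
solutions to the Yamabe equation with an asymptotically flat metric}, J. Funct.
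Anal. \textbf{285} (2023), 109982.

\bibitem{KMS} M. A. Khuri, F. C. Marques and R. M. Schoen, \emph{A compactness
theorem for the Yamabe problem}, J. Differential Geom. \textbf{81} (2009),
143--196.

\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined
asymptotics for constant scalar curvature metrics with isolated singularities},
Invent. Math. \textbf{135} (1999), 233--272.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer.
Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{Liao} Y. Liao, \emph{Isolated singularities of solutions to the Yamabe
equation with boundary in higher dimensions I}, arXiv:2611.20647.

\bibitem{Mar} F. C. Marques, \emph{Isolated singularities of solutions to the
Yamabe equation}, Calc. Var. Partial Differential Equations \textbf{32} (2008),
349--371.

\bibitem{RO} M. A. Rubin and C. R. Ord\'o\~nez, \emph{Eigenvalues and degeneracies
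for $n$-dimensional tensor spherical harmonics}, J. Math. Phys. \textbf{25} (1984),
2888--2894; \emph{Symmetric-tensor eigenspectrum of the Laplacian on $n$-spheres},
J. Math. Phys. \textbf{26} (1985), 65--67.

\bibitem{XZ} J. Xiong and L. Zhang, \emph{Isolated singularities of solutions to
the Yamabe equation in dimension $6$}, Int. Math. Res. Not. (2022);
arXiv:2006.13279.

\end{thebibliography}

\end{document}
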